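\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{propos}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Free interpolation in $\ell^p_A$ through thin sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell^p_A$ be the space of power series with $p$-summable coefficients, where
$1<p<\infty$ and $p\ne2$. We determine the sequences in the unit disc on which $\ell^p_A$
interpolates freely with a bounded linear extension operator. The conditions are
separation and a $\Lambda(p)$-type property of the integers that label the dyadic boxes
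met by the sequence. For $p<2$ linearity is automatic, and free interpolation is equivalent
to separation together with an embedding of Carleson type. For $p>2$ linearity is not
automatic, and the finite unions of free sequences are described by $\Lambda(2)$ sets.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $Z$ of distinct points in the unit disc $\D$ is called \emph{free} for a Banach
space $\mathcal X$ of analytic functions if membership in the trace $\mathcal X|_Z$ depends
only on size. That is, if $f\in\mathcal X$ and $|w_z|\le |f(z)|$ for all $z\in Z$, then some
function in $\mathcal X$ takes the values $w_z$. We call $Z$ \emph{linearly free} if, in
addition, the restriction map onto the trace, with its quotient norm, has a bounded linear
right inverse. The problem of free interpolation is to find these sequences and their
traces. For the Hardy space $H^2$ its solution goes back to Carleson \cite{car} and to
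Shapiro and Shields \cite{ss}: the sequence must be separated and must carry a Carleson
measure (see \cite{nik}).

The space $H^2$ is the case $p=2$ of
$$
\ell^p_A=\Big\{f(\zeta)=\sum_{n\ge0}\hat f(n)\zeta^n:\ \|f\|_p^p=\sum_{n\ge0}|\hat f(n)|^p<\infty\Big\}.
$$
Interpolation in $\ell^p_A$ was taken up by Vinogradov in the 1960s \cite{v65,v67}.
He obtained exact conditions when $Z$ lies in a Stolz angle and when $Z$ tends to the
circle exponentially fast (see the survey \cite{vh}). In dual form, the problem asks which
families of geometric progressions $\{z^n\}_{n\ge0}$ are unconditional basic sequences in
$\ell^q$, where $1/p+1/q=1$. It is therefore a discrete and complex counterpart of the
theorem of Gurariy and Macaev on lacunary powers \cite{gm}. The closest earlier work is
\cite{v76}, where Vinogradov treats the symmetric bases of this form.

More recently, Cheng and Felder \cite{cf} considered the sequences whose normalized trace
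is $\ell^p$. They characterized them by a two-sided inequality for the reproducing kernels,
and studied weak separation and Carleson measures for $\ell^p_A$. To our knowledge, the
free sequences in general position have not been described for any $p\ne2$.

Here we solve the problem for $1<p<2$, and we solve its linear version for every $p$.
The trace on a free sequence is always an $\ell^p$ sum of Euclidean spaces, so it need not
be symmetric, and the answer is arithmetic. Number the dyadic boxes of the disc
$1,2,3,\ldots$, one generation after another, and let $E(Z)$ be the set of labels of the
boxes that meet $Z$. For $p>2$, the sequence $Z$ is linearly free exactly when it is
separated and $E(Z)$ is a $\Lambda(p)$ set in the sense of Rudin. For $p<2$, it is free
exactly when it is separated and satisfies an embedding of Carleson type, and then it is
linearly free (Thm.\@ \ref{main}). The embedding is in turn equivalent to a multiscale
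$\Lambda(q)$ inequality for $E(Z)$ (Prop.\@ \ref{embed}).

For $p>2$ there are free sequences that admit no linear extension operator.
We show that the finite unions of free sequences correspond precisely to the finite unions
of $\Lambda(2)$ sets (Thm.\@ \ref{nonlin}). For a single free sequence in this range we
obtain an exact analytic criterion, but not one in terms of $E(Z)$ alone.

\subsection{Kernels, dyadic boxes and $\Lambda(r)$ sets}

Throughout, $1<p<\infty$ and $q=p/(p-1)$. A power series is identified with its sequence of
coefficients. The symbol $\|\cdot\|_s$ denotes an $\ell^s$ norm, while $\|\cdot\|_{L^s}$
refers to $\mathbb R/\mathbb Z$, and $\ee(t)=e^{2\pi it}$. Unless stated otherwise, the
constants in $\lesssim$ and $\approx$ depend only on the exponents and on $Z$.

Evaluation at $z\in\D$ is the bilinear pairing with $\kappa_z=\{z^n\}_{n\ge0}$.
Let $\rho(z,u)=|z-u|/|1-\ov zu|$. If $\rho(z,u)\le1/2$, then $1-|u|\approx1-|z|$ and
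$|z-u|\lesssim\rho(z,u)(1-|z|)$. Since $|z^n-u^n|\le n|z-u|\max(|z|,|u|)^{n-1}$,
for such points and $1<s<\infty$ we have
\begin{equation}\label{kern}
\|\kappa_z\|_s\approx(1-|z|)^{-1/s},\qquad
\|\kappa_z-\kappa_u\|_s\lesssim\rho(z,u)\,\|\kappa_z\|_s .
\end{equation}

The boxes
$$
Q_{2^k+\nu}=\{t\,\ee(\theta):\ 2^{-k-1}<1-t\le2^{-k},\ \ \nu\le2^k\theta<\nu+1\},
$$
where $k\ge0$ and $0\le\nu<2^k$, form a partition of $\D$. Put
$$
E(Z)=\{m\ge1:\ Q_m\cap Z\ne\emptyset\},\qquad
Z_k=\{z\in Z:\ 2^{-k-1}<1-|z|\le2^{-k}\},
$$
and write $\nu(z)=\nu$ when $z\in Q_{2^k+\nu}$. For a set $E$ of positive integers, let
$$
E_k=\{0\le\nu<2^k:\ 2^k+\nu\in E\}.
$$
The sequence $Z$ is \emph{separated} if $\rho$ is bounded below on its pairs of distinct
points. It is \emph{relatively separated} if $\sup_m\#(Z\cap Q_m)<\infty$, which is the
same as being a finite union of separated sequences.

We call $Z$ a \emph{Carleson sequence} if it is separated and $\sum_{z\in Z}(1-|z|)\delta_z$
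is a Carleson measure. We need the following classical properties of such a sequence
(see \cite[Ch.\@ VII]{gar} and \cite{nik}). If $B$ is its Blaschke product, then
\begin{equation}\label{beta}
\beta_z:=(1-|z|^2)B'(z)\quad\mbox{satisfies}\quad 0<\inf_{z\in Z}|\beta_z|\le\sup_{z\in Z}|\beta_z|\le1 .
\end{equation}
Moreover, the kernels $K_z(\zeta)=(1-\ov z\zeta)^{-1}$, once normalized, form a Riesz basis
of the model space $H^2\ominus BH^2$. In particular, for finite sums,
\begin{equation}\label{riesz}
\Big\|\sum_{z\in Z}c_z\kappa_z\Big\|_2^2\approx\sum_{z\in Z}|c_z|^2\|\kappa_z\|_2^2 .
\end{equation}

An $E$-polynomial is a finite sum $P(t)=\sum_{\nu\in E}b_\nu\ee(\nu t)$. For $r>2$, the set
$E$ is a $\Lambda(r)$ set if $\|P\|_{L^r}\lesssim\|P\|_{L^2}$ for all $E$-polynomials.
It is a $\Lambda(2)$ set if $\|P\|_{L^2}\lesssim\|P\|_{L^s}$ for one, and then for every,
$s\in[1,2)$. These classes decrease as $r$ increases \cite{rud}. We use four known facts.
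\begin{enumerate}
\item[(F1)] If $1<s<\infty$ and $P$ has frequencies in $[0,N)$, then
$$\sum_{0\le n<N}|P(n/N)|^s\approx N\|P\|_{L^s}^s,$$
with constants depending only on $s$ (Marcinkiewicz and Zygmund, see \cite[Ch.\@ X, \S7]{zyg}).
\item[(F2)] For $r\ge2$, a set $E$ of positive integers is a $\Lambda(r)$ set if and only if
the $E_k$ are $\Lambda(r)$ sets with a common constant. This follows from the
Littlewood--Paley theorem \cite[Ch.\@ XV]{zyg} and Minkowski's inequality, used in $L^r$ if
$r>2$ and in $L^{3/2}$ if $r=2$.
\item[(F3)] If $E$ is a $\Lambda(r)$ set with $r\ge2$, there is $\theta<1$ such that
$\#(E\cap J)\lesssim(\#J)^\theta$ for all intervals $J$ of integers. For $r>2$ one can take
$\theta=2/r$ \cite{rud}. For $r=2$ see \cite{mih,hare}; that case is needed only in part (1)
of Theorem \ref{nonlin}.
\item[(F4)] For each $r>2$ there are subsets of $\{0,\ldots,N-1\}$ with $\gtrsim N^{2/r}$
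elements and with $\Lambda(r)$ constant independent of $N$ (Bourgain \cite{bou}).
\end{enumerate}

Finally, let $I_0=\{0\}$ and $I_j=\{n:\ 2^{j-1}\le n<2^j\}$ for $j\ge1$. By the triangle
inequality on each $I_j$ and Young's convolution inequality, sequences $F_k$ satisfy
\begin{equation}\label{young}
\|F_k\|_{\ell^s(I_j)}\le\tau(j-k)\,x_k\ \ \forall j,k
\quad\Longrightarrow\quad
\Big\|\sum_kF_k\Big\|_s\le\|\tau\|_{\ell^1(\mathbb Z)}\|x\|_s .
\end{equation}

\section{The trace and the necessary conditions}

For a function $c$ on $Z$, let $c_{[k]}$ be equal to $c$ on $Z_k$ and to zero elsewhere.
Define the spaces $X_p$ and $Y_s$ of functions on $Z$ by the norms
$$
\|w\|_{X_p}=\Big(\sum_k2^{-k(p-1)}\|w_{[k]}\|_2^p\Big)^{1/p},\qquad
\|c\|_{Y_s}=\Big(\sum_k2^{k}\|c_{[k]}\|_2^s\Big)^{1/s}.
$$
Then $X_p$ is the dual of $Y_q$ under the pairing $\sum c_zw_z$. Write
$$
Rf=f|_Z\qquad\mbox{and}\qquad Sc=\sum_{z\in Z}c_z\kappa_z ,
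$$
so that $\sum_n\hat f(n)\,Sc(n)=\sum_zc_zf(z)$. Inequalities involving $Sc$ are always meant
for all finitely supported $c$. We first show that only one trace is possible.

\begin{propos}\label{trace}
The following are equivalent:
\begin{enumerate}
\item[(1)] $Z$ is free for $\ell^p_A$.
\item[(2)] $\|Sc\|_q\approx\|c\|_{Y_q}$.
\item[(3)] $R$ is a bounded operator from $\ell^p_A$ onto $X_p$.
\end{enumerate}
If they hold, then $Z$ is separated.
\end{propos}

\begin{proof}
If (2) holds, $S$ extends to an isomorphic embedding of $Y_q$ into $\ell^q$ whose adjoint is
$R$, and this gives (3). Clearly (3) implies (1).

Assume (1). With the quotient norm, the trace is a Banach space on which the coordinates
are continuous. By the closed graph theorem, each $m\in\ell^\infty(Z)$ acts boundedly on it
by multiplication. A second application of that theorem bounds the norm of this action by
$C\|m\|_\infty$. Since $\|Sc\|_q$ is the norm of $c$ as a functional on the trace,
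\begin{equation}\label{uncond}
\|S(mc)\|_q\le C\|m\|_\infty\|Sc\|_q .
\end{equation}
In particular $\|\kappa_z\|_q\le C\|\kappa_z-\kappa_u\|_q$ for distinct $z,u\in Z$,
so $Z$ is separated by \eqref{kern}.

Taking random signs for $m$ in \eqref{uncond} and using Khinchin's inequality, we get
$$
\|Sc\|_q\approx\|\sigma\|_q,\quad\mbox{where }\ \sigma(n)=\Big(\sum_z|c_z|^2|z|^{2n}\Big)^{1/2}.
$$
If $z\in Z_k$ and $n\in I_k$, then $|z|^n\ge1/4$. Hence $\sigma\ge\|c_{[k]}\|_2/4$ on $I_k$,
and $\|\sigma\|_q\gtrsim\|c\|_{Y_q}$. If $z\in Z_k$ and $n\in I_j$, then
$|z|^n\le\exp(-n2^{-k-1})\lesssim4^{-(j-k)_+}$. Therefore
$$
\|\sigma\|_{\ell^q(I_j)}\lesssim\sum_k2^{(j-k)/q}\,4^{-(j-k)_+}\ 2^{k/q}\|c_{[k]}\|_2 ,
$$
and Young's inequality gives $\|\sigma\|_q\lesssim\|c\|_{Y_q}$.
\end{proof}

Thus every free sequence satisfies the embedding
\begin{equation}\label{Cp}
\sum_{k\ge0}2^{-k(p-1)}\Big(\sum_{z\in Z_k}|f(z)|^2\Big)^{p/2}\le C\|f\|_p^p
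\qquad\forall f\in\ell^p_A ,
\end{equation}
whose dual form is $\|Sc\|_q\lesssim\|c\|_{Y_q}$. For $p=2$ this is the usual Carleson
measure condition.

\subsection{The embedding and $\Lambda(r)$ sets}

To understand \eqref{Cp} we replace the kernel of each point by a reference sequence that
depends only on its box, and we estimate the differences. For a comparison of this kind
between the kernels of $H^2$, see \cite{cms}. The expansion used below is the one of Duffin
and Schaeffer \cite{ds}.

For finitely supported $c$, put
$$
P_k^c(t)=\sum_{z\in Z_k}c_z\,\ee(\nu(z)t),\qquad
Mc(n)=\sum_{k:\,2^k>n}P_k^c(n/2^k)\quad(n\ge0).
$$
If $k\ge1$ and $N=2^k$, each $z\in Z_k$ can be written as
\begin{equation}\label{az}
z=\ee(\nu(z)/N)\,e^{-a_z/N},\qquad\mbox{with }\ \tfrac12\le\operatorname{Re}a_z\le2\log2
\ \mbox{ and }\ |a_z|\le7 .
\end{equation}
Expressions such as $a^ic$ and $z^mc$ stand for pointwise products on $Z$.

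\begin{lemma}\label{layer}
Let $Z$ be relatively separated and $r\ge2$. If $r>2$, assume that $E(Z)$ is a $\Lambda(r)$
set. Then for all $j,k\ge0$ and all $c$ supported on $Z_k$,
\begin{align}
\|Sc\|_{\ell^r(I_j)}&\lesssim4^{-(j-k)_+}\,2^{k/r}\|c\|_2,\label{lay1}\\
\|Sc-Mc\|_{\ell^r(I_j)}&\lesssim2^{-|j-k|}\,2^{k/r}\|c\|_2 .\label{lay2}
\end{align}
\end{lemma}

\begin{proof}
For $k=0$ it is enough to note that $|Sc(n)|\lesssim2^{-n}\|c\|_2$ and $Sc(0)=Mc(0)$.
Let $k\ge1$ and $N=2^k$. By (F1), the hypothesis on $E(Z)$ and relative separation,
every $b$ supported on $Z_k$ satisfies
$$
\|Mb\|_r\approx N^{1/r}\|P_k^b\|_{L^r}\lesssim N^{1/r}\|P_k^b\|_{L^2}\lesssim N^{1/r}\|b\|_2 .
$$
For $m\ge0$ and $0\le n<N$, expanding $e^{-a_zn/N}$ gives
\begin{equation}\label{taylor}
Sc(mN+n)=\sum_{i\ge0}\frac{(-n/N)^i}{i!}\,M(a^iz^{mN}c)(n).
\end{equation}
Here $\|a^iz^{mN}c\|_2\le7^ie^{-m/2}\|c\|_2$. So the $\ell^r$ norm of $Sc$ on
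$[mN,(m+1)N)$ is $\lesssim e^{-m/2}N^{1/r}\|c\|_2$, which implies \eqref{lay1}.

If $j>k$, then $Mc=0$ on $I_j$ and \eqref{lay2} follows from \eqref{lay1}. If $j\le k$,
use \eqref{taylor} with $m=0$. The term $i=0$ is $Mc$, and for $i\ge1$ we have
$(n/N)^i\le2^{j-k}$ on $I_j$.
\end{proof}

\begin{lemma}\label{converse}
Let $r>2$. Suppose that $\|Sc\|_{\ell^r[0,2^k)}\lesssim2^{k/r}\|c\|_2$ whenever $k\ge1$ and
$c$ is supported on $Z_k$. Then $E(Z)$ is a $\Lambda(r)$ set.
\end{lemma}

\begin{proof}
Let $N=2^k$ and let $P$ be an $E(Z)_k$-polynomial. Choosing one point of $Z$ in each
occupied box, we write $P=P_k^c$ with $\|c\|_2=\|P\|_{L^2}$. By \eqref{az},
$$
P(n/N)=\sum_{i\ge0}\frac{(n/N)^i}{i!}\,S(a^ic)(n)\qquad(0\le n<N).
$$
The hypothesis and (F1) give $\|P\|_{L^r}\lesssim\|P\|_{L^2}$, and (F2) applies.
\end{proof}

\noindent{\bf Definition.}
Let $r>2$. A set $E$ of positive integers is a $\Lambda^*(r)$ set if
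\begin{equation}\label{star}
\sum_{n\ge0}\Big|\sum_{k:\,2^k>n}P_k(n/2^k)\Big|^r\le C\sum_{k\ge0}2^k\|P_k\|_{L^2}^r
\end{equation}
whenever each $P_k$ is an $E_k$-polynomial and all but finitely many of them vanish.
\medskip

By (F1), inequality \eqref{star} with a single $P_k$ is the $\Lambda(r)$ inequality for
$E_k$. In the other direction, if $E$ is a $\Lambda(s)$ set with $s>r$, then H\"older's
inequality and (F1) give, for $j\le k$,
$$
\|P_k(\,\cdot\,/2^k)\|_{\ell^r(I_j)}\lesssim2^{(j-k)(1/r-1/s)}\,2^{k/r}\|P_k\|_{L^2},
$$
and \eqref{young} yields \eqref{star}. Together with (F2), this shows that
\begin{equation}\label{sandwich}
\Lambda(s)\ \Longrightarrow\ \Lambda^*(r)\ \Longrightarrow\ \Lambda(r)\qquad(2<r<s).
\end{equation}

\begin{propos}\label{embed}
Let $Z$ be a sequence of distinct points in $\D$.
\begin{enumerate}
\item[(1)] If $1<s<2$ and $Z$ is relatively separated, then $\|Sc\|_s\lesssim\|c\|_{Y_s}$.
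\item[(2)] If $r>2$, then $\|Sc\|_r\lesssim\|c\|_{Y_r}$ if and only if $Z$ is relatively
separated and $E(Z)$ is a $\Lambda^*(r)$ set.
\end{enumerate}
\end{propos}

\begin{proof}
By H\"older's inequality and \eqref{lay1} with exponent $2$,
\begin{equation}\label{small}
\|Sc_{[k]}\|_{\ell^s(I_j)}\lesssim2^{-(1/s-1/2)|j-k|}\ 2^{k/s}\|c_{[k]}\|_2\qquad(1<s<2),
\end{equation}
so (1) follows from \eqref{young}.

For (2), suppose first that $\|Sc\|_r\lesssim\|c\|_{Y_r}$. Let $c$ be the indicator of $L$
points of $Z_k$ lying in a set of pseudo-hyperbolic diameter $\eps$. If $\eps$ is a small
enough constant, \eqref{kern} gives $\|Sc\|_r\gtrsim L2^{k/r}$, whereas
$\|c\|_{Y_r}=L^{1/2}2^{k/r}$. So $L$ is bounded. Each box is covered by a bounded number of
such sets, and hence $Z$ is relatively separated. Also, $E(Z)$ is a $\Lambda(r)$ set by
Lemma \ref{converse}.

In view of \eqref{sandwich}, both sides of the equivalence therefore imply the hypotheses
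of Lemma \ref{layer}. Under those hypotheses, \eqref{lay2} and \eqref{young} give
$$
\|Sc-Mc\|_r\lesssim\|c\|_{Y_r}.
$$
So $S$ is bounded from $Y_r$ to $\ell^r$ if and only if $M$ is. The boundedness of $M$ is
\eqref{star} for $E(Z)$, because $\|P_k^c\|_{L^2}\lesssim\|c_{[k]}\|_2$ and every
$E(Z)_k$-polynomial is a $P_k^c$ for which these two norms are equal.
\end{proof}

We can now state the main result.

\begin{theo}\label{main}
Let $Z$ be a sequence of distinct points in $\D$.
\begin{enumerate}
\item[(1)] If $1<p<2$, the following are equivalent:
\begin{enumerate}
\item[(a)] $Z$ is free for $\ell^p_A$.
\item[(b)] $Z$ is linearly free for $\ell^p_A$.
\item[(c)] $Z$ is separated and satisfies the embedding \eqref{Cp}.
\item[(d)] $Z$ is separated and $E(Z)$ is a $\Lambda^*(q)$ set.
\end{enumerate}
\item[(2)] If $2<p<\infty$, then $Z$ is linearly free for $\ell^p_A$ if and only if $Z$ is
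separated and $E(Z)$ is a $\Lambda(p)$ set.
\end{enumerate}
In both cases the trace of $\ell^p_A$ on such a sequence is $X_p$.
\end{theo}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
In part (1) it is trivial that (b) implies (a). Proposition \ref{trace} shows that (a)
implies (c) and identifies the trace. Conditions (c) and (d) are equivalent by
Proposition \ref{embed} with $r=q$.

Let $p>2$ and let $Z$ be linearly free. By Proposition \ref{trace} and the open mapping
theorem, $Z$ is separated and there is a bounded linear operator $T:X_p\to\ell^p_A$ with
$RT=I$. We sum $T$ over shifts, in the spirit of Rudin's averaging of projections
\cite{rud2}. Fix $k\ge1$, put $N=2^k$, and let $w$ be supported on the finite set $Z_k$.
If $h_z$ is the image under $T$ of the indicator of $\{z\}$, then
$\sum_i\hat h_z(i)z^i=1$. Multiplying by $w_zz^{-n}$, summing over $z$ and setting $i=n+m$,
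we obtain
$$
\sum_{z\in Z_k}w_zz^{-n}=\sum_{m>-N}\widehat{T(z^mw)}(n+m)\qquad(0\le n<N),
$$
where coefficients of negative index are zero. On $Z_k$ we have $|z|^m\le4$ for
$-N<m\le0$, and $|z|^m\le e^{-m/(2N)}$ for $m\ge0$. Hence
$$
\Big\|\sum_{z\in Z_k}w_zz^{-n}\Big\|_{\ell^p[0,N)}
\le\|T\|\sum_{m>-N}N^{-1/q}\|z^mw\|_2\lesssim N^{1/p}\|w\|_2 .
$$
For $w=z^{N-1}c$ this gives $\|Sc\|_{\ell^p[0,N)}\lesssim N^{1/p}\|c\|_2$.
By Lemma \ref{converse}, $E(Z)$ is a $\Lambda(p)$ set.
\end{proof}

\subsection{Small perturbations of the kernels}

Lemma \ref{layer} transfers upper bounds between kernels and polynomials. To transfer lower
bounds the differences have to be small, so we group the points by their position inside
their boxes.

Say that $Z$ is \emph{$\eps$-aligned} if $Z_0=\emptyset$, each box contains at most one point
of $Z$, and the numbers in \eqref{az} satisfy $|a_z-a_u|\le\eps$ for all $z,u\in Z$.
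For any $\eps>0$, a relatively separated sequence is the union of the finite set $Z_0$ and
finitely many $\eps$-aligned sequences.

\begin{lemma}\label{aligned}
Let $1<q<2$ and $0<\eps\le1/4$, and let $Z$ be $\eps$-aligned. If $c$ is supported on $Z_k$
and $P=P_k^c$, then $\|P\|_{L^2}=\|c\|_2$ and
$$
C^{-1}\|P\|_{L^q}-C\eps\|P\|_{L^2}\le2^{-k/q}\|Sc\|_q\le C\|P\|_{L^q}+C\eps\|P\|_{L^2},
$$
where $C$ depends only on $q$.
\end{lemma}

\begin{proof}
Put $N=2^k$, let $a_*$ be one of the numbers $a_z$, and let $F(n)=e^{-a_*n/N}P(n/N)$ for
$n\ge0$. By periodicity, \eqref{az} and (F1), $\|F\|_q\approx N^{1/q}\|P\|_{L^q}$. Moreover,
$$
Sc(n)-F(n)=e^{-a_*n/N}\sum_{i\ge1}\frac{(-n/N)^i}{i!}
\sum_{z\in Z_k}(a_z-a_*)^ic_z\,\ee(\nu(z)n/N).
$$
By H\"older's inequality and Parseval's identity, the innermost sum has $\ell^q$ norm at
most $N^{1/q}\eps^i\|c\|_2$ on each period $[mN,(m+1)N)$. Consequently
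\[
\|Sc-F\|_q\le N^{1/q}\|c\|_2\sum_{m\ge0}e^{-m/2}\big(e^{\eps(m+1)}-1\big)
\le C\eps N^{1/q}\|c\|_2 .\qedhere
\]
\end{proof}

\section{Gram matrices}

The extension operators will be obtained by inverting Gram matrices. The first step is that
our arithmetic conditions make the Hilbert space theory available.

\begin{lemma}\label{carl}
If $Z$ is separated and $E(Z)$ is a finite union of $\Lambda(r)$ sets for some $r\ge2$,
then $Z$ is a Carleson sequence.
\end{lemma}

\begin{proof}
Consider the Carleson square formed by a box of generation $j$ and all the boxes below it.
For $k\ge j$, its boxes of generation $k$ have $2^{k-j}$ consecutive labels. By (F3) and
separation, they contain $\lesssim2^{\theta(k-j)}$ points of $Z$, with $\theta<1$. So the sum
of $1-|z|$ over the square is $\lesssim\sum_{k\ge j}2^{-k}2^{\theta(k-j)}\lesssim2^{-j}$.
\end{proof}

For $p<2$ we use a classical symmetry of the Szeg\H o kernels: up to diagonal factors, the
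inverse of their Gram matrix is its complex conjugate. It turns an upper bound for this
matrix on $X_p$ into a bound for its inverse.

\begin{propos}\label{cauchy}
Let $1<p<2$ and let $Z$ be a Carleson sequence that satisfies \eqref{Cp}. With $\beta_z$ as
in \eqref{beta}, define
$$
Uw=\sum_{z\in Z}w_z(1-|z|^2)K_z,\qquad(Jw)_z=\ov{w_z/\beta_z}.
$$
Then $T=UJRUJ$ is a bounded linear operator from $X_p$ to $\ell^p_A$, and $RT=I$.
\end{propos}

\begin{proof}
The coefficients of $Uw$ are the conjugates of those of $Sc$, where
$c_z=\ov{w}_z(1-|z|^2)$. Since $\|c\|_{Y_p}\approx\|w\|_{X_p}$, part (1) of Proposition
\ref{embed} shows that $U:X_p\to\ell^p_A$ is bounded. The map $J$ is conjugate linear and
bounded on $X_p$ by \eqref{beta}, and $R:\ell^p_A\to X_p$ is bounded by \eqref{Cp}. Hence $T$
is linear and bounded, and it suffices to check that $RTw=w$ for finitely supported $w$.

The functions
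$$
g_z(\zeta)=\frac{B(\zeta)}{B'(z)(\zeta-z)}\qquad(z\in Z)
$$
lie in $H^2\ominus BH^2$ and satisfy $g_z(u)=\delta_{zu}$ for $u\in Z$. So they form the
system biorthogonal to $\{K_u\}$. On the unit circle, $|B|=1$ almost everywhere and
$(\zeta-z)^{-1}=\sum_{n\ge0}z^n\zeta^{-n-1}$. Therefore
$$
\la g_z,g_u\ra_{H^2}=\frac{(1-|z|^2)(1-|u|^2)}{\beta_z\,\ov{\beta}_u\,(1-z\ov u)} .
$$
The function $f=\sum_zw_zg_z$ satisfies $Rf=w$, and
$$
\la f,g_u\ra_{H^2}=\frac{1-|u|^2}{\ov\beta_u}\sum_z\frac{w_z}{\beta_z}\,\frac{1-|z|^2}{1-z\ov u}
=(1-|u|^2)\,(JRUJw)_u .
$$
Expanding $f$ in the Riesz basis, we conclude that $f=\sum_u\la f,g_u\ra_{H^2}K_u=Tw$.
\end{proof}

For $p>2$ the boundedness of $U$ would require the $\Lambda^*(p)$ property, and we are only
given $\Lambda(p)$. We therefore use a weighted Gram matrix, whose blocks decay between
distant layers. Let $p>2$ and
$$
\gamma=\frac1q-\frac12,\qquad\alpha=2\gamma=\frac1q-\frac1p,\qquad
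\la x,y\ra_\alpha=\sum_{n\ge0}(n+1)^\alpha x(n)\ov{y(n)} .
$$
For $z\in Z_k$ put $\varphi_z=2^{-k/q}\kappa_z$, and for finitely supported $d$ put
$$
\Phi d=\sum_zd_z\varphi_z,\qquad(Gd)_u=\la\Phi d,\varphi_u\ra_\alpha .
$$
Let $\ell^s(\ell^2)$ be the space with norm $\|d\|_{s,2}=(\sum_k\|d_{[k]}\|_2^s)^{1/s}$.
If $d_z=2^{k/q}c_z$ on each $Z_k$, then $\Phi d=Sc$ and $\|d\|_{q,2}=\|c\|_{Y_q}$.

For a sequence $x$ and $r\ge q$, define a new sequence $A_rx$ by
$$
(A_rx)_j=2^{j(1/q-1/r)}\|x\|_{\ell^r(I_j)}\qquad(j\ge0).
$$
Since $n+1\approx2^j$ on $I_j$, we have $\|A_qx\|_q=\|x\|_q$ and
\begin{equation}\label{Afacts}
|\la x,y\ra_\alpha|\lesssim\sum_j(A_2x)_j(A_2y)_j,\qquad
\|(n+1)^\alpha x\|_p\approx\|A_px\|_p .
\end{equation}
If $Z$ and $r$ are as in Lemma \ref{layer}, then \eqref{lay1} and Young's inequality give
\begin{equation}\label{decay}
(A_r\Phi d_{[k]})_j\lesssim2^{-\gamma|j-k|}\|d_{[k]}\|_2,\qquad
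\|A_r\Phi d\|_s\lesssim\|d\|_{s,2}\quad(1\le s<\infty).
\end{equation}

\begin{propos}\label{gram}
Let $p>2$ and let $Z$ be a Carleson sequence. Then $G$ extends to a bounded invertible
operator on $\ell^s(\ell^2)$ for every $1\le s<\infty$, and
\begin{equation}\label{amalg}
\|A_2Sc\|_q\approx\|c\|_{Y_q}.
\end{equation}
\end{propos}

\begin{proof}
We begin with $s=2$. As with the tails of the orbits in \cite{cms}, the tail of $Sc$ that
starts at $m$ is $S(z^mc)$. So \eqref{riesz} gives, uniformly in $m\ge0$,
$$
\sum_{n\ge m}|Sc(n)|^2\approx\sum_z|c_z|^2\sum_{n\ge m}|z|^{2n}.
$$
Multiply by $(m+1)^\alpha-m^\alpha>0$ and sum over $m$. For $z\in Z_k$ we have
$\sum_n(n+1)^\alpha|z|^{2n}\approx2^{k(1+\alpha)}=2^{2k/q}$, so the result is
$\la\Phi d,\Phi d\ra_\alpha\approx\|d\|_2^2$. Thus $G$ is a bounded, positive and invertible
operator on $\ell^2(Z)$.

Let $G_{kl}:\ell^2(Z_l)\to\ell^2(Z_k)$ be the blocks of $G$. By \eqref{Afacts} and
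\eqref{decay} with $r=2$,
$$
\|G_{kl}\|\lesssim\sum_j2^{-\gamma|j-k|-\gamma|j-l|}\lesssim2^{-\gamma|k-l|/2}.
$$
We pass this decay to the inverse by the conjugation argument of Combes and Thomas
\cite{ct} (see also \cite{jaf}). Let $\psi$ be a bounded real function on the integers with
$|\psi(k)-\psi(l)|\le|k-l|$, and let $D$ act on $\ell^2(Z_k)$ as multiplication by
$2^{\eps\psi(k)}$. For some small $\eps>0$ that does not depend on $\psi$,
$$
\|DGD^{-1}-G\|\le C\sum_{m\in\mathbb Z}2^{-\gamma|m|/2}\big(2^{\eps|m|}-1\big)
\le\frac1{2\|G^{-1}\|}.
$$
Hence $\|DG^{-1}D^{-1}\|\le2\|G^{-1}\|$. The choice $\psi(i)=\min(|i-l|,|k-l|)$ gives
$$
\|(G^{-1})_{kl}\|\le2\|G^{-1}\|\,2^{-\eps|k-l|}.
$$
By Young's inequality, the block matrices of $G$ and $G^{-1}$ are bounded on every
$\ell^s(\ell^2)$. They are inverse to each other on the dense subspace $\ell^1(\ell^2)$,
which proves the first assertion.

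The upper bound in \eqref{amalg} is contained in \eqref{decay}. For the lower bound, let $d$
and $d'$ be finitely supported. By \eqref{Afacts} and \eqref{decay},
$$
|\la Gd,d'\ra|=|\la\Phi d,\Phi d'\ra_\alpha|
\lesssim\|A_2\Phi d\|_q\,\|A_2\Phi d'\|_p\lesssim\|A_2\Phi d\|_q\,\|d'\|_{p,2}.
$$
Therefore $\|d\|_{q,2}\lesssim\|Gd\|_{q,2}\lesssim\|A_2\Phi d\|_q$.
\end{proof}

\subsection{Sufficiency in Theorem \ref{main} and consequences}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Let $1<p<2$ and assume (c), or equivalently (d). By \eqref{sandwich} and Lemma \ref{carl},
$Z$ is a Carleson sequence. By \eqref{Cp} and Proposition \ref{cauchy}, $R$ maps $\ell^p_A$
onto $X_p$ and has a bounded linear right inverse. This is (b).

Now let $p>2$, and assume that $Z$ is separated and $E(Z)$ is a $\Lambda(p)$ set. Again $Z$
is a Carleson sequence. Since $q<2$, part (1) of Proposition \ref{embed} shows that
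$R:\ell^p_A\to X_p$ is bounded. Define
$$
Vd(\zeta)=\sum_{n\ge0}(n+1)^\alpha\,\ov{\Phi d(n)}\,\zeta^n .
$$
By \eqref{Afacts} and \eqref{decay} with $r=s=p$, the conjugate linear map $V$ extends
boundedly from $\ell^p(\ell^2)$ to $\ell^p_A$. For $u\in Z_k$,
$$
2^{-k/q}\,Vd(u)=\la\varphi_u,\Phi d\ra_\alpha=\ov{(Gd)_u},
$$
and the equality of the outer terms persists by continuity for all $d\in\ell^p(\ell^2)$.
Given $w\in X_p$, put $\tilde w_u=2^{-k/q}\,\ov w_u$ for $u\in Z_k$, so that
$\|\tilde w\|_{p,2}=\|w\|_{X_p}$. By Proposition \ref{gram}, $Tw=VG^{-1}\tilde w$ defines a
bounded linear operator from $X_p$ to $\ell^p_A$, and $RT=I$.
\end{proof}

For $p<2$ it follows that $Z$ is a finite union of free sequences exactly when \eqref{Cp}
holds. Indeed, \eqref{Cp} passes to subsequences and to finite unions, and it implies
relative separation. It remains to consider $p>2$ when no linear extension is required.

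\begin{theo}\label{nonlin}
Let $2<p<\infty$.
\begin{enumerate}
\item[(1)] $Z$ is free for $\ell^p_A$ if and only if it is a Carleson sequence and satisfies
the reverse H\"older inequality $\|A_2Sc\|_q\lesssim\|Sc\|_q$.
\item[(2)] If $Z$ is separated and $E(Z)$ is a $\Lambda(r)$ set for some $r>2$, then $Z$ is
free for $\ell^p_A$.
\item[(3)] $Z$ is a finite union of free sequences for $\ell^p_A$ if and only if $Z$ is
relatively separated and $E(Z)$ is a finite union of $\Lambda(2)$ sets. In particular, this
property is the same for all $p>2$.
\end{enumerate}
\end{theo}

\begin{proof}
We start with (3). For the necessity we may assume that $Z$ is free. Then it is separated,
and there is $\delta>0$ such that $2^{-k/q}\|Sc\|_q\ge\delta\|c\|_2$ for all $k$ and all $c$
supported on $Z_k$. Split $Z\setminus Z_0$ into finitely many $\eps$-aligned sequences $Z'$,
where $\eps\le1/4$ and $C\eps\le\delta/2$ for the constant $C$ of Lemma \ref{aligned}.
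That lemma gives $\|P\|_{L^2}\le(2C/\delta)\|P\|_{L^q}$ for all $E(Z')_k$-polynomials.
By (F2), each $E(Z')$ is a $\Lambda(2)$ set.

For the sufficiency we may split $Z$ into finitely many parts and discard the finite set
$Z_0$. First we reduce to the case in which $E(Z)$ is a $\Lambda(2)$ set. Then we reduce to
the case in which $Z$ is $\eps$-aligned, with $\eps$ small in terms of the $\Lambda(2)$
constant. Put $F_k=Sc_{[k]}$ and $x_k=2^{k/q}\|c_{[k]}\|_2$. Lemma \ref{aligned} and
\eqref{small} give constants $\delta,C>0$ such that
$$
\|F_k\|_q\ge\delta x_k,\qquad\|F_k\|_{\ell^q(I_j)}\le C2^{-\gamma|j-k|}x_k .
$$
These estimates persist for subsequences. So, after a last splitting, we may assume that the
indices $k$ with $Z_k\ne\emptyset$ are congruent modulo $2L+1$, where $L$ is a large integer.
Write $F_k=F_k'+F_k''$, where $F_k'$ is the restriction of $F_k$ to
$\bigcup_{|j-k|\le L}I_j$. The $F'_k$ have disjoint supports, and with $C'$ independent
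of $L$,
$$
\|F_k'\|_q\ge(\delta-C'2^{-\gamma L})\,x_k,\qquad
\Big\|\sum_kF_k''\Big\|_q\le C'2^{-\gamma L}\|x\|_q ,
$$
the second inequality by \eqref{young}. For $L$ large, $\|Sc\|_q\ge(\delta/2)\|c\|_{Y_q}$.
The opposite inequality holds by Proposition \ref{embed}, so $Z$ is free by Proposition
\ref{trace}.

To prove (1), note that a free sequence is a Carleson sequence by (3) and Lemma \ref{carl}.
For a Carleson sequence, Propositions \ref{trace} and \ref{embed} say that being free means
$\|c\|_{Y_q}\lesssim\|Sc\|_q$. By \eqref{amalg}, this is the stated inequality.

In (2), $Z$ is a Carleson sequence by Lemma \ref{carl}. Choose $0<t<1$ with
$1/2=t/q+(1-t)/r$. H\"older's inequality on $I_j$ gives
$(A_2x)_j\le(A_qx)_j^t\,(A_rx)_j^{1-t}$. Thus, by \eqref{amalg}, H\"older's inequality in
$j$ and \eqref{decay},
$$
\|c\|_{Y_q}\lesssim\|A_2Sc\|_q\le\|Sc\|_q^{t}\,\|A_rSc\|_q^{1-t}
\lesssim\|Sc\|_q^t\,\|c\|_{Y_q}^{1-t}.
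$$
Hence $\|c\|_{Y_q}\lesssim\|Sc\|_q$, and $Z$ is free.
\end{proof}

The Hardy spaces $H^p$ all have the same interpolating sequences. In the scale $\ell^p_A$
the answer depends on $p$, it changes when $p$ is replaced by $q$, and linearity is a
genuine restriction. A single family of examples shows all three facts.

\begin{coro}\label{example}
Let $r>2$ and $r'=r/(r-1)$. There is a sequence that is free for $\ell^p_A$ exactly when
$r'<p<\infty$, and linearly free exactly when $r'<p\le r$.
\end{coro}

\begin{proof}
For $k\ge1$, let $E_k$ be the set given by (F4) with $N=2^k$, and let
$$
Z=\{(1-2^{-k})\,\ee(\nu/2^k):\ k\ge1,\ \nu\in E_k\}.
$$
This sequence is separated. By (F2) and (F3), $E(Z)$ is a $\Lambda(r)$ set and is not a
$\Lambda(s)$ set for any $s>r$. So for $p>2$ the assertions follow from Theorems \ref{main}
and \ref{nonlin}. For $p=2$ they follow from Lemma \ref{carl}, and for $r'<p<2$ from
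\eqref{sandwich} and Theorem \ref{main}. If $p\le r'$, then $q\ge r$ and
$2^{-k/q}(\#Z_k)^{1/2}\gtrsim1$, so \eqref{Cp} fails for $f=1$.
\end{proof}

We close with three remarks. First, for $p\ne2$ the space $X_p$ coincides with
$\{w:\ \sum(1-|z|)^{p-1}|w_z|^p<\infty\}$ exactly when $\sup_k\#Z_k<\infty$, and in that case
$E(Z)$ is a $\Lambda(r)$ set for every $r$. So the trace is this weighted $\ell^p$ space if
and only if $Z$ is separated and has boundedly many points in each layer. This belongs to
the symmetric setting of \cite{v76}, and we claim no novelty for it. By contrast, the layers
in Corollary \ref{example} have about $2^{2k/r}$ points.

Second, the results can be read in terms of orbits. Let $\mathcal Y$ be a Banach space with
an unconditional basis $\{y_z\}_{z\in Z}$. Let $D$ be a bounded operator with $Dy_z=zy_z$,
and let $b$ be a bounded functional with $b(y_z)=1$ for all $z$. Then
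$b(D^n\sum c_zy_z)=Sc(n)$. By Proposition \ref{trace} and its proof,
$\sum_n|b(D^ny)|^q\approx\|y\|^q$ on $\mathcal Y$ if and only if $Z$ is free for $\ell^p_A$
and $\|\sum c_zy_z\|\approx\|c\|_{Y_q}$. For $q=2$ this is the description of frames of
iterates in \cite{acmt}, and Theorem \ref{main} extends it to every $q>2$.

Third, $\ell^p_A$ and $\ell^q_A$ have the same multipliers \cite{cmr}. If these multipliers
interpolate all bounded data on $Z$, then $Z$ is free for both spaces. For $p\ne2$ such a
sequence must therefore be separated, and $E(Z)$ must be a $\Lambda^*(\max(p,q))$ set.
We do not characterize the interpolating sequences for the multipliers.

\begin{thebibliography}{99}

\bibitem{acmt} A. Aldroubi, C. Cabrelli, U. Molter and S. Tang, \emph{Dynamical sampling},
Appl. Comput. Harmon. Anal. 42 (2017), 378--401.

\bibitem{bou} J. Bourgain, \emph{Bounded orthogonal systems and the $\Lambda(p)$-set problem},
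Acta Math. 162 (1989), 227--245.

\bibitem{cms} C. Cabrelli, U. Molter and D. Su\'arez, \emph{Multi-orbital frames through model
spaces}, Complex Anal. Oper. Theory 15 (2021).

\bibitem{car} L. Carleson, \emph{An interpolation problem for bounded analytic functions},
Amer. J. Math. 80 (1958), 921--930.

\bibitem{cf} R. Cheng and C. Felder, \emph{On interpolation by functions in $\ell^p_A$},
arXiv:2210.05823.

\bibitem{cmr} R. Cheng, J. Mashreghi and W. T. Ross, \emph{Function Theory and $\ell^p$ Spaces},
Amer. Math. Soc., Providence, 2020.

\bibitem{ct} J. M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{ds} R. J. Duffin and A. C. Schaeffer, \emph{A class of nonharmonic Fourier series},
Trans. Amer. Math. Soc. 72 (1952), 341--366.

\bibitem{gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

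\bibitem{gm} V. I. Gurariy and V. I. Macaev, \emph{Lacunary power sequences in the spaces $C$ and
$L_p$}, Izv. Akad. Nauk SSSR Ser. Mat. 30 (1966), 3--14.

\bibitem{hare} K. E. Hare, \emph{Arithmetic properties of thin sets}, Pacific J. Math. 131 (1988),
143--155.

\bibitem{jaf} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur
diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990),
461--476.

\bibitem{mih} I. M. Miheev, \emph{On lacunary series}, Math. USSR Sb. 27 (1975), 481--502.

\bibitem{nik} N. K. Nikolski, \emph{Treatise on the Shift Operator}, Springer, Berlin, 1986.

\bibitem{rud} W. Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. 9 (1960), 203--227.

\bibitem{rud2} W. Rudin, \emph{Projections on invariant subspaces}, Proc. Amer. Math. Soc. 13
(1962), 429--432.

\bibitem{ss} H. S. Shapiro and A. L. Shields, \emph{On some interpolation problems for analytic
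functions}, Amer. J. Math. 83 (1961), 513--532.

\bibitem{v65} S. A. Vinogradov, \emph{On the interpolation and zeros of power series with a
sequence of coefficients in $l^p$}, Dokl. Akad. Nauk SSSR 160 (1965), 263--266.

\bibitem{v67} S. A. Vinogradov, \emph{Interpolation of power series by a sequence of coefficients
from $l^p$}, Funct. Anal. Appl. 1 (1967), 241--242.

\bibitem{v76} S. A. Vinogradov, \emph{Exponential bases and free interpolation in Banach spaces
with $L^p$-norm}, Zap. Nauchn. Sem. LOMI 65 (1976), 17--68; English transl., J. Soviet Math. 16
(1981), 1060--1095.

\bibitem{vh} S. A. Vinogradov and V. P. Havin, \emph{Free interpolation in $H^\infty$ and in some
other function classes, I and II}, Zap. Nauchn. Sem. LOMI 47 (1974), 15--54, and 56 (1976),
12--58.

\bibitem{zyg} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge Univ. Press, 1959.

\end{thebibliography}

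\end{document}
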